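# The Wulff Construction for Fixed-Magnetization Spin Systems at Low Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the number of spins of each type is conserved, a spin system at low temperature separates into regions dominated by single types. Calvert, Oh and Randall proved this for the Generalized Potts Model on the triangular lattice, with boundaries whose cost is within a factor $\alpha$ of the ground-state cost. Their temperature falls to zero as the accuracy improves, so their theorem does not determine the shape of the regions at any given temperature.

We identify the variational problem that governs this shape. For every cost matrix and dimension $d\ge2$, below a single temperature threshold and for all color densities, we prove a surface-order large deviation principle. Its rate function is the total surface tension of the partition into phases, less the minimum value. Typical configurations therefore converge to optimal partitions. No symmetry between colors and no correlation inequality is used. We also find the exact impurity threshold in the theorem of Calvert, Oh and Randall, and reduce the inverse temperature needed for impurity $\delta$ from order $1/\delta$ to the optimal order $\log(1/\delta)$.

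## 1 Introduction

Spin systems with conserved particle numbers model mixtures, the sorting of biological cells [GG92], and self-organizing programmable matter [CDG+19]. In each setting one wants to know what a typical configuration looks like.

The physical prediction is the *Wulff construction*. The system splits into pure phases, whose volumes are fixed by the particle numbers. The phases are arranged to minimize the total *surface tension* of their interfaces. Surface tension includes the entropy of an interface as well as its energy, so it depends on the temperature. We prove this prediction for arbitrary positive interaction costs between colors.

### 1.1 Generalized spin systems

A *lattice* has vertex set $\mathbb Z^d$, $d\ge2$, and a translation-invariant edge set. We require that the edges include all nearest-neighbor pairs and join only sites at $\ell^\infty$-distance one. The hypercubic and triangular lattices are examples. Let $\Delta$ be the degree, and let $\Lambda$ be the torus of side $L$.

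Fix $q\ge2$ colors and a symmetric *cost matrix* $A$ with zero diagonal and positive entries elsewhere, the least being $A_{\min}$. The Generalized Potts Model (GPM) of [COR24] has Hamiltonian
$$H(\sigma)=\sum_{\{x,y\}\text{ edge}}A(\sigma_x,\sigma_y),\qquad\sigma\in[q]^\Lambda .$$
It includes the Ising, Potts, clock and Blume–Capel models.

Let $\mathbf n(\sigma)$ be the vector of color counts. A *density vector* $\rho$ is a probability vector on $[q]$ with least entry $\rho_{\min}>0$. Put $n^L_k=\lfloor\rho_kL^d\rfloor$ for $k<q$, and give the remaining sites to color $q$. The fixed-magnetization measure is $\pi(\sigma)\propto e^{-\beta H(\sigma)}$ on $\{\mathbf n(\sigma)=\mathbf n^L\}$.

For the planar Ising model, the Wulff construction was proved at low temperature in [DKS92], and up to the critical point in [IS98]. Higher dimensions were treated in [Bod99, CP00]; see [BIV00] for a survey. Cerf and Pisztora [CP01] proved a large deviation principle for phase partitions of the Potts model in $d\ge3$. It covers a wider range of temperatures than ours, but uses the random-cluster representation, which requires all off-diagonal costs to be equal.

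Less is known without symmetry. Positivity of surface tension is proved in [BKL83], and a single planar Blume–Capel interface is analyzed in [HK02]. Shlosman [Shl17] notes that the droplet analysis of [DKS92] extends to planar Pirogov–Sinai models. The closest result is that of Bodineau and Presutti [BP03], who obtain the Wulff shape in all dimensions for one asymmetric model on its two-phase coexistence line. For general cost matrices with many phases, the only earlier geometric result we know is [COR24].

### 1.2 Results

We view configurations as piecewise constant functions on the unit torus $\mathbb T^d$. The *profile* $u_\sigma$ takes the value $\mathbf 1_k$, the $k$-th unit vector, where $\sigma$ has color $k$. It lies in the space of functions from $\mathbb T^d$ to probability vectors. We give this space the weak topology, which is compact and metrizable.

For $S\subseteq[q]$, a *partition* is a map $v:\mathbb T^d\to S$ whose level sets have finite perimeter. Let $J_{ij}$ be the interface between colors $i$ and $j$, with unit normal $\nu$, and let $\operatorname{Per}(v)$ be the total area of the interfaces. Given even functions $\tau_{ij}$, set
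$$F(v)=\sum_{i<j}\int_{J_{ij}}\tau_{ij}(\nu)\,d\mathcal H^{d-1}.$$

**Theorem 1 (Main).** *There are $\beta_0,c>0$, depending only on the lattice, $q$ and $A$, with the following property. For every $\beta\ge\beta_0$ and every density vector $\rho$ there exist*

- *a set $S\subseteq[q]$, linearly independent probability vectors $(\theta_j)_{j\in S}$, and weights $\lambda_j\ge0$ with $\rho=\sum_j\lambda_j\theta_j$;*
- *norms $\tau_{ij}=\tau_{ji}$ on $\mathbb R^d$, for distinct $i,j\in S$, with $\tau_{ij}(\nu)\ge c\beta|\nu|$ and $\tau_{ij}\le\tau_{ik}+\tau_{kj}$,*

*such that $F$ attains a minimum $F_*$ among partitions with volumes $\lambda$, and for every Borel set $\mathcal A$ of profiles,*
$$-\inf_{\operatorname{int}\mathcal A}I\le\liminf_{L\to\infty}\frac{\log\pi(u_\sigma\in\mathcal A)}{L^{d-1}}\le\limsup_{L\to\infty}\frac{\log\pi(u_\sigma\in\mathcal A)}{L^{d-1}}\le-\inf_{\operatorname{cl}\mathcal A}I .$$
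*Here $I(u)=F(v)-F_*$ if $u=\theta_v$ for a partition $v$ with volumes $\lambda$, and $I(u)=\infty$ otherwise.*

The vector $\theta_j$ is the color composition of phase $j$, and $\theta_v(x)=\theta_{v(x)}$. Colors outside $S$ are so rare that they dissolve in the other phases. Unless $\rho_{\min}$ is exponentially small in $\beta$, we have $S=[q]$, and $\theta$ and $\tau$ do not depend on $\rho$ (Section 5).

Let $\bar\sigma$ be obtained from $\sigma$ by erasing all contours of diameter at most $\ell=\lceil\log^2L\rceil$ (Section 3).

**Corollary 1.1.** *In the setting of Theorem 1, for every $\varepsilon>0$ there is $a>0$ such that the following holds for large $L$. With $\pi$-probability at least $1-e^{-aL^{d-1}}$, the configuration $\bar\sigma$ agrees outside a set of volume $\varepsilon$ with a minimizer of $F$ at volumes $\lambda$.*

With two phases, the minimization is the periodic Wulff problem, whose planar case is solved in [BF26].

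Our second result concerns the event studied in [COR24]. Let $H_L$ be the minimum of $H$ on $\{\mathbf n=\mathbf n^L\}$.

**Definition 1.2 (The Sorted event).** A configuration $\sigma$ with counts $\mathbf n^L$ lies in $\mathsf{Sorted}(\alpha,\delta)$ if some $\psi\in[q]^\Lambda$ has $H(\psi)\le\alpha H_L$ and, for each $k$, disagrees with $\sigma$ on at most a fraction $\delta$ of $\psi^{-1}(k)$.

The main theorem of [COR24] says that, on the triangular lattice, this event is typical for $\beta$ large in terms of $\alpha$, $\delta$ and $\rho$. The final counting step of its proof needs $\beta$ of order at least $1/((\alpha-1)\delta)$.

**Theorem 2 (Sorting threshold).** *There are $c,C>0$, depending only on the lattice, $q$ and $A$, and numbers $\delta_*=\delta_*(\beta)$ with*
$$ce^{-\beta\Delta A_{\min}}\le\delta_*\le Ce^{-\beta\Delta A_{\min}},$$
*such that the following hold whenever $\beta\ge C\log(2/\rho_{\min})$.*

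*(a) If $\delta>\delta_*$ and $\alpha\ge1+C/\beta$, then for large $L$,*
$$\pi(\mathsf{Sorted}(\alpha,\delta))\ge1-e^{-(\alpha-1)\beta H_L/4},\qquad\text{where }H_L\ge c\rho_{\min}^{(d-1)/d}L^{d-1}.$$

*(b) If $\delta<\delta_*$, then for all $\alpha$ and $M$ we have $\pi(\mathsf{Sorted}(\alpha,\delta))\le e^{-ML^{d-1}}$ for large $L$.*

So $\beta$ of order $(\alpha-1)^{-1}+\log(1/\delta)+\log(1/\rho_{\min})$ suffices, and the dependence on $\delta$ is exact. We do not claim that the dependence on $\alpha$ is optimal. Neither theorem reaches the critical temperature.

### 1.3 New proof techniques

Surface tension is usually defined by a ratio of partition functions in a box. Without symmetry, the walls of the box carry phase-dependent free energies of the same order as the surface tension. Handling this requires a new definition, as in [BP03].

Our definition has no walls parallel to the interface. We keep the configuration in a thin slab, together with all defects attached to the slab, and integrate out the two phases beyond it. The resulting cost is almost additive over slabs. The slab may contain anything, so we need no description of the interface, even when other colors wet it.

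Several ingredients are borrowed:

- integrating out small contours by a cluster expansion, as in [DKS92];
- the stability induction of Zahradník [Zah84], in the form of [BI89];
- covering an interface by cubes and cutting along a cheap section, from [Bod99, CP00].

The weights $\lambda$ extend the adjusted densities of [COR24].

## 2 Overview of the proof structure

**Introducing a field.** A magnetic field does not change $\pi$. We choose one for which $\rho$ is a mixture of stable phases (Lemma 4.2), and work mostly at variable magnetization.

**Pricing a flat interface.** Each thin box, or *cell*, receives a price per unit area. The surface tension is the infimum of these prices (Section 4.3), so no limit has to be shown to exist.

**Matching bounds.** For the upper bound, we cut macroscopic cells out of a configuration and sum over everything else by a Peierls estimate. For the lower bound, we tile a polyhedral interface with nearly optimal cells of fixed size.

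**Returning to fixed magnetization.** Because these tiles have fixed size, the color counts miss their target by only $O(L^{d-1})$. Each spin can then be corrected at multiplicative cost $1+O(L^{-1/2})$, which leaves the surface-order exponent unchanged (Lemma 4.8).

## 3 Preliminaries for the contour polymer model

Distance, diameter, adjacency and connectivity of sites refer to the $\ell^\infty$ metric, while $x\sim y$ denotes a lattice edge. Let $x^+$ be the set of sites within distance one of $x$. Let $\partial V$ be the set of sites of $V$ adjacent to its complement, and $V^\circ=V\setminus\partial V$.

Constants $c,C$ depend only on the lattice, $q$ and $A$. Constants $K$ may also depend on $\beta$ and the field. The symbols $O$ and $o$ refer to $L\to\infty$ with everything else fixed. We assume that $\beta$ and $L$ are large.

Fix any $\mathbf h\in\mathbb R^q$. Let $\mu(\sigma)=Z_\Lambda^{-1}e^{-\beta H(\sigma)+\mathbf h\cdot\mathbf n(\sigma)}$, so that $\pi=\mu(\,\cdot\mid\mathbf n=\mathbf n^L)$.

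**Contours.** We follow [FV17, Chapter 7]. A site $x$ is *$k$-correct* if $\sigma\equiv k$ on $x^+$, and *bad* if it is correct for no color. A *contour* $\gamma$ is a component of the bad set $\mathsf B(\sigma)$, with its colors. At most $C^m$ contours of size $m$ contain a given site.

Both ends of a bichromatic edge are bad, and $x^+$ contains such an edge whenever $x$ is bad. Hence $H$ is additive over contours, and
$$\beta H(\gamma)\ge\kappa|\gamma|,\qquad\kappa:=3^{-d}\beta A_{\min}.$$

In $\mathbb Z^d$, each component of the complement of a finite contour carries a color label. The label of the infinite component is the *type* of $\gamma$. Let $\operatorname{Int}_m\gamma$ be the union of the finite components labeled $m$, and $\operatorname{Int}\gamma$ the union of all finite components. The *hull* is $\hat\gamma=\gamma\cup\operatorname{Int}\gamma$. Counting along coordinate lines gives
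$$|\hat\gamma|\le|\gamma|(1+\operatorname{diam}\gamma)\le|\gamma|^2.\tag{1}$$

**Partition functions.** For finite $V\subset\mathbb Z^d$, let $Z_k(V)$ be the sum of $\exp(-\beta H(\sigma)+\sum_{x\in V}h_{\sigma_x})$ over configurations with exterior color $k$ and all hulls in $V^\circ$. The usual recursion gives
$$Z_k(V)=e^{h_k|V|}\sum_\Gamma\prod_{\gamma\in\Gamma}w_k(\gamma),\qquad w_k(\gamma)=e^{-\beta H(\gamma)+\sum_{x\in\gamma}(h_{\sigma_x}-h_k)}\prod_m\frac{Z_m(\operatorname{Int}_m\gamma)}{Z_k(\operatorname{Int}_m\gamma)}.\tag{2}$$
Here $\Gamma$ ranges over families of type-$k$ contours at mutual distance at least two, with hulls in $V^\circ$.

**Cluster expansions.** We use the Kotecký–Preiss theorem [KP86; FV17, Chapter 5] in the following form. For a cluster $X$ of contours, let $\|X\|$ be their total size and $\hat X$ the union of their hulls. This is a connected set of diameter at most $\|X\|$. If $0\le w(\gamma)\le e^{-\kappa|\gamma|/2}$, the logarithm of the polymer sum in $V$ is $\sum_{\hat X\subseteq V^\circ}\Phi(X)$. Here $\Phi(X)$ is the Ursell coefficient times the product of the weights, and
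$$\sum_{X:\,x\in\hat X}|\Phi(X)|e^{\kappa\|X\|/4}\le1\quad\text{for every }x.\tag{3}$$
For translation-invariant weights, put $g=\sum_{\hat X\ni0}\Phi(X)/|\hat X|\in[0,\tfrac14]$. Then
$$\sum_{\hat X\subseteq V^\circ}\Phi(X)=g|V|-\sum_{\hat X\not\subseteq V^\circ}\Phi(X)\frac{|\hat X\cap V|}{|\hat X|}.\tag{4}$$
Every cluster contributing to the last sum meets $\partial V$, so that sum has absolute value at most $|\partial V|/4$.

For $V\subseteq\Lambda$, define $Z_k^\ell(V)$ in the same way, allowing only contours of diameter at most $\ell$. These lift to $\mathbb Z^d$, so (2) still holds. Clusters with $\|X\|>\ell$ contribute at most $L^de^{-\kappa\ell/4}=o(1)$ in total, and on the torus we discard them. Thus (4) holds on the torus up to $o(1)$, uniformly in $V$.

**Truncated weights.** Let $w_k'=\min(w_k,e^{-\kappa|\gamma|/2})$. Let $Z_k'$ and $g_k$ be the corresponding quantities in (2) and (4). Define
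$$p=p(\mathbf h)=\max_k(h_k+g_k),\qquad a_k=p-h_k-g_k,\qquad S=S(\mathbf h)=\{k:a_k=0\}.$$
Colors in $S$ are *stable*. The next lemma is essentially from [Zah84, BI89]. We include its proof because we need it uniformly over all fields.

**Lemma 3.1 (Stability).**

*(a) For all $k$ and finite $V\subset\mathbb Z^d$, $Z_k(V)\le e^{p|V|+|\partial V|}$.*

*(b) For $j\in S$, $w_j(\gamma)\le e^{-\beta H(\gamma)+C|\gamma|}$. In particular $w_j=w_j'$.*

*(c) For $k\notin S$ and $V\subseteq\Lambda$, $Z_k^\ell(V)\le2e^{(p-1/\ell)|V|+|\partial V|}$.*

*Proof.* We prove (a) by induction on $|V|$. Let $\gamma$ have type $k$ and hull in $V^\circ$. Bound the numerators in (2) by the induction hypothesis, and the denominators by $Z_k\ge Z_k'$. Since $\max_mh_m\le p\le h_k+a_k+\frac14$, we get
$$w_k(\gamma)\le\exp\big(-\beta H(\gamma)+C|\gamma|+a_k|\hat\gamma|\big).\tag{5}$$
Call $\gamma$ *short* if $a_k(1+\operatorname{diam}\gamma)\le\kappa/4$, and *long* otherwise. By (1) and (5), short contours have $w_k=w_k'$. If $a_k=0$, this completes the induction step.

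Suppose $a_k>0$. Sum over the family $\Gamma$ of long outermost contours, and let $U$ be $V$ minus their hulls. The polymer representation on $U$ uses only short contours, so it is at most $Z_k'(U)$. Applying the induction hypothesis to the interiors,
$$Z_k(V)\le e^{p|V|+|\partial V|/4}\sum_\Gamma e^{-a_k|U|}\prod_{\gamma\in\Gamma}e^{-(\kappa-C)|\gamma|}.$$

Let $\Xi$ be the polymer sum over long contours with weights $e^{-\kappa|\gamma|/2}$, and let $g$ be its constant in (4). Long contours have size above $\kappa/(4a_k)$, so (3) gives $g\le e^{-\kappa^2/(16a_k)}\le a_k/2$. Also $e^{g|\hat\gamma|}\le e^{C|\gamma|}\Xi(\operatorname{Int}\gamma)$. Decomposing $\Xi(V)$ by outermost contours therefore gives
$$\sum_\Gamma e^{-g|U|}\prod_{\gamma\in\Gamma}e^{-(\kappa/2+C)|\gamma|}\le e^{-g|V|}\Xi(V)\le e^{|\partial V|/4}.$$
Comparing the two sums term by term,
$$Z_k(V)\le e^{p|V|+|\partial V|/2}\max_\Gamma\exp\Big(-\frac{a_k}2|U|-\frac\kappa4\sum_{\gamma\in\Gamma}|\gamma|\Big).$$
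This proves (a), and (b) follows from (5).

The same calculation applies to $Z_k^\ell(V)$, up to a factor $1+o(1)$. There $\sum_\gamma|\gamma|\ge|V\setminus U|/(\ell+1)$ by (1), and $a_k/2\ge1/\ell$ for large $L$. This proves (c). ∎

For $j\in S$, write $\Phi_j$ for the cluster weights built from $w_j$.

### 3.1 Large contours in the periodic setting

To *erase* a contour of diameter at most $\ell$ is to recolor its hull with its type. Erasing all such contours gives $\bar\sigma$, whose contours are exactly the remaining *large* contours of $\sigma$.

**Definition 3.2 (Core).** A *core* is a pair $(\psi,D)$ with $\psi\in[q]^\Lambda$ and $D\supseteq\mathsf B(\psi)$. Its *seas* are the sets $V_k=\{x\notin D:\psi_x=k\}$. Let $\Omega(\psi,D)$ consist of the configurations that equal $\psi$ on $D$ and, on each $V_k$, are counted by $Z_k^\ell(V_k)$. The *cost* of the core is
$$E(\psi,D)=\sum_{x\in D}e_x(\psi)+\sum_{j\in S}\ \sum_{X:\,\operatorname{dist}(\hat X,D)\le1}\Phi_j(X)\frac{|\hat X\cap V_j|}{|\hat X|},\tag{6}$$
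where $e_x(\psi)=\frac\beta2\sum_{y\sim x}A(\psi_x,\psi_y)+p-h_{\psi_x}\ge0$.

**Lemma 3.3 (Weight of a core).** *Every core satisfies*
$$\mu(\Omega(\psi,D))\le C\exp\Big(-E(\psi,D)+\sum_{k\notin S}\big(|\partial V_k|-|V_k|/\ell\big)\Big).$$
*If all nonempty seas are stable, then $\mu(\Omega(\psi,D))\ge ce^{-E(\psi,D)}$. Moreover, if $m(\sigma)$ counts the sites that are correct for an unstable color in $\bar\sigma$, then*
$$\mathbb E_\mu\exp\big((\beta-C)H(\bar\sigma)+m(\sigma)/\ell\big)\le C.\tag{7}$$

*Proof.* The total weight of $\Omega(\psi,D)$ is
$$\exp\Big(-\beta H(\psi)+\sum_{x\in D}h_{\psi_x}\Big)\prod_kZ_k^\ell(V_k).$$
Distinct seas are not adjacent. So a connected set meeting $V_j$ fails to lie in $V_j^\circ$ exactly when it comes within distance one of $D$. By (4) and Lemma 3.1, the first two claims hold with $\mu$ replaced by $Z_\Lambda e^{-pL^d}\mu$.

If $\psi$ has only large contours, then $\{\bar\sigma=\psi\}=\Omega(\psi,\mathsf B(\psi))$. For this core, the cluster sum in (6) and the terms $|\partial V_k|$ are at most $CH(\psi)$ in absolute value. A nonconstant $\psi$ is determined by its contours, so for $C'$ large,
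$$\sum_\psi e^{-C'H(\psi)}\le q\exp(L^de^{-\ell})\le C.$$
Summing over $\psi$ gives (7) for $Z_\Lambda e^{-pL^d}\mu$, and in particular $Z_\Lambda\le Ce^{pL^d}$. Finally, $Z_\Lambda\ge Z_j^\ell(\Lambda)=e^{pL^d+o(1)}$ for $j\in S$. ∎

## 4 Proof of Theorem 1

### 4.1 Pure phases and the choice of field

For $j\in S$, define
$$\theta_j=\mathbf 1_j+\sum_{\hat X\ni0}\frac{\nabla_{\mathbf h}\Phi_j(X)}{|\hat X|},\tag{8}$$
where the untruncated weights are differentiated. The next proof shows that the series converges, uniformly over the fields for which $j$ is stable.

**Lemma 4.1 (Concentration in a sea).** *Let $j\in S$ and $V\subseteq\Lambda$, and let $B\subseteq\Lambda$ be a box. Draw a configuration counted by $Z_j^\ell(V)$ with probability proportional to its weight. Let $n_i$ count the sites of color $i$ in $V\cap B$. For $0\le s\le1/(\ell+1)$ and $r>0$,*
$$\mathbb P\Big(\big|n_i-\theta_j(i)|V\cap B|\big|\ge C(|\partial V|+|\partial B|+1)+r\Big)\le2e^{-sr+Cs^2L^d}.$$

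*Proof.* Add a field $s$, of either sign, for color $i$ on $B$. Let $f(s)$ be the resulting log partition function. By (2), the first two derivatives of $\log w_j(\gamma)$ in $s$ are differences of means and of variances of color counts in $\hat\gamma$. They are bounded by $|\hat\gamma|$ and $|\hat\gamma|^2$.

By (1), for $|s|\le1/(\ell+1)$ the weights grow by at most $e^{|\gamma|}$, so (3) still holds. Differentiating $\Phi_j(X)$ once or twice multiplies it by a factor of absolute value at most $2\|X\|^4$. We may therefore differentiate term by term, and $|f''(s)|\le CL^d$.

At $s=0$, compare the derivative of the expansion with (8) summed over $V\cap B$. Up to $o(1)$, only clusters meeting $\partial V\cup\partial B$ contribute differently. Hence
$$\big|f'(0)-\theta_j(i)|V\cap B|\big|\le C(|\partial V|+|\partial B|+1).$$
Chernoff's bound completes the proof. ∎

We use two choices of parameters, in both cases with $|\partial V|=O(L^{d-1})$.

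- With $s=\ell^{-2}$, deviations above $L^d/\ell$ have probability at most $e^{-cL^d/\ell^3}$.
- With $s=1/L$, deviations above $ML^{d-1}$ have arbitrarily small probability once $M$ is large.

**Lemma 4.2 (Choice of field).** *The $\theta_j$ are linearly independent probability vectors with $1-\theta_j(j)\le Ce^{-\beta\Delta A_{\min}}$. For every density vector $\rho$ there is a field $\mathbf h$ with $\rho\in\operatorname{conv}\{\theta_j:j\in S(\mathbf h)\}$.*

*Proof.* Let $V$ run through growing cubes in $\mathbb Z^d$. Recoloring the two outer layers shows that $Z_k(V)\le e^{K|\partial V|}Z_{k'}(V)$. Thus $|V|^{-1}\log Z_k(V)\to p(\mathbf h)$ for every $k$ and $\mathbf h$, and $p$ is convex. The computation of $f'(0)$ above shows that the mean color densities under $Z_j(V)$ converge to $\theta_j$. Hence $\theta_j$ is a probability vector and a subgradient of $p$ at $\mathbf h$.

A finite nonempty set has at least $\Delta$ boundary edges, so $H(\gamma)\ge\Delta A_{\min}$. By (2), a contour is outermost with probability at most $w_j(\gamma)$. So under $Z_j(V)$, any site has a color other than $j$ with probability at most
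$$\sum_{\hat\gamma\ni0}e^{-\beta H(\gamma)+C|\gamma|}\le Ce^{-\beta\Delta A_{\min}}.\tag{9}$$
Linear independence follows by diagonal dominance.

The function $p(\mathbf h)-\rho\cdot\mathbf h$ is unchanged by adding a constant to all coordinates, and is at least $\rho_{\min}(\max_kh_k-\min_kh_k)$. It therefore has a minimizer $\mathbf h$, at which $\rho$ is a subgradient of $p$.

Every subgradient of a finite convex function lies in the convex hull of the limits of gradients at nearby points [Roc70, Theorem 25.6]. Let $\mathbf h^n\to\mathbf h$ be points of differentiability. Along a subsequence, one color $j$ is stable at every $\mathbf h^n$, and then $\nabla p(\mathbf h^n)=\theta_j(\mathbf h^n)$. The series defining $g_k$ and $\theta_j$ converge uniformly and have continuous terms. Hence $j\in S(\mathbf h)$, and the gradients converge to $\theta_j(\mathbf h)$. ∎

For the rest of Section 4, fix this field and write $\rho=\sum_{j\in S}\lambda_j\theta_j$.

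### 4.2 Compactness

Let $\mathcal G_M$ be the event that both of the following hold.

- $\frac\beta2H(\bar\sigma)+m(\sigma)/\ell\le ML^{d-1}$.
- For every stable sea $V_j$ of $(\bar\sigma,\mathsf B(\bar\sigma))$, every box $B$ and every color $i$, the count of color $i$ in $V_j\cap B$ is within $L^d/\ell$ of $\theta_j(i)|V_j\cap B|$.

**Lemma 4.3 (Compactness).** *We have $\mu(\mathcal G_M^c)\le Ce^{-ML^{d-1}}$ for large $L$. Every sequence $\sigma_L\in\mathcal G_M$ with $L\to\infty$ has a subsequence along which $\bar\sigma_L\to v$ in $L^1$ and $u_{\sigma_L}\to\theta_v$. Here $v$ is a partition with values in $S$ and $\operatorname{Per}(v)\le CM/\beta$.*

*Proof.* The first condition is controlled by (7). For the second, condition on $\bar\sigma$ and apply Lemma 4.1, with a union bound over polynomially many boxes.

On $\mathcal G_M$, the rescaled $\bar\sigma$ has perimeter at most $CM/\beta$, and unstable colors occupy volume $o(1)$. Compactness in BV [AFP00] gives $v$. The second condition identifies the limit of the profiles. ∎

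### 4.3 Cells and the surface tension

We identify a closed region of $\mathbb R^d$ with the set of sites whose closed unit cubes meet it. Convex regions then give connected sets.

Fix stable colors $i<j$, an orthonormal basis $f_1,\dots,f_{d-1},\nu$, and numbers $t_0\le t\le N/10$, where $t_0=t_0(d)$ is large. These data define a *cell* $Q$ and its *slab* $T$:
$$Q=\{|x\cdot f_b|\le N/2\ \forall b,\ |x\cdot\nu|\le4t\},\qquad T=\{|x\cdot f_b|\le N/2\ \forall b,\ |x\cdot\nu|\le t\}.$$
We call $x\cdot\nu$ the *height* of $x$. The *rim* consists of the sites within distance two of the lateral faces of $Q$. It has at most $CtN^{d-2}$ sites. Put
$$\operatorname{err}(Q)=tN^{d-2}+N^{d-1}/t .$$

Let $\eta_x=i$ at positive heights and $\eta_x=j$ elsewhere. A site $x$ is *regular* in $\sigma$ if it is $\eta_x$-correct. Let $D(\sigma)$ be the component containing $T$ of the set $T\cup\{x\in Q:x\text{ is irregular}\}$.

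A *pattern* is a configuration $\xi$ on $\mathbb Z^d$ that equals $\eta$ on the rim and outside $D(\xi)$, and for which $D(\xi)$ has heights in $[-3t,3t]$. All sites of $Q\setminus D(\xi)$ are then regular. Define $E(\xi)=E(\xi,D(\xi))$ by formula (6) on $\mathbb Z^d$, and set
$$Y(Q)=\sum_{\text{patterns }\xi}e^{-E(\xi)},\qquad\varphi(Q)=\frac{K_0\operatorname{err}(Q)-\log Y(Q)}{N^{d-1}}.$$
The constant $K_0$ is fixed in the proof of Lemma 4.7. For a unit vector $\nu'$, define
$$\tau_{ij}(\nu')=\inf\big\{\max(\varphi(Q),0):Q\text{ a cell for }i,j\text{ with }|\nu-\nu'|<1/N\big\}.\tag{10}$$

This function is upper semicontinuous, since each cell is admissible for an open set of $\nu'$. It is bounded, as the pattern $\eta$ with $t=t_0$ and $N=10t_0$ shows. It is even, because $x\mapsto-x$ preserves the lattice. This defines $F$. We extend it to profiles by setting $F(\theta_v)=F(v)$, and $F=\infty$ on profiles not of this form.

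**Lemma 4.4 (Additivity).** *Let $Q_a$ be lattice translates of cells in $\Lambda$, at mutual distance at least $10$. Let $\xi_a$ be patterns for them, and $D_a=D(\xi_a)$. Let $(\psi,D)$ be a core such that $D\supseteq D_a$, and $\psi=\xi_a$ at the sites of $Q_a$ within distance one of $D_a$, for each $a$. Put $D'=D\setminus\bigcup_aD_a$. Then*
$$\Big|E(\psi,D)-\sum_aE(\xi_a)-\sum_{x\in D'}e_x(\psi)\Big|\le C|D'|+K\sum_a\operatorname{err}(Q_a)+1 .$$

*Proof.* For $x\in D_a$ we have $e_x(\psi)=e_x(\xi_a)$ unless $x$ is in the rim. It remains to compare the cluster sums. Clusters with $\|X\|>\ell$ contribute $o(1)$.

Call a cluster *internal to $a$* if $\hat X$ lies in $Q_a$, comes within distance one of $D_a$, and has distance at least two from $D'$. Each component of $\hat X\setminus D_a$ then contains a site adjacent to $D_a$, where $\psi$ and $\xi_a$ agree. Both are constant on the component, because its sites are correct in both. So the cluster contributes equally to $E(\psi,D)$ and $E(\xi_a)$, and to no other term.

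Every other contributing cluster is of one of three kinds:

- it comes within distance one of $D'$;
- it meets a rim;
- it joins a neighbor of some $D_a$ to the top or bottom of $Q_a$, and so has $\|X\|\ge ct_a$.

By (3), the first kind contributes at most $C|D'|$. For each $a$, the other two contribute at most $Ct_aN_a^{d-2}+C|Q_a|e^{-ct_a}\le C\operatorname{err}(Q_a)$. ∎

The coefficient of $|D'|$ does not grow with $\beta$. This is what allows a Peierls estimate for $D'$.

### 4.4 The upper bound

Fix a small $\varepsilon>0$ and finitely many disjoint closed cubes $U_a\subset\mathbb T^d$, of any orientation, with sides $r_a$. Give each a pair of stable colors and a face normal $\nu_a$. Let $Q_a$ be the cell with the same orientation, centered at a site nearest to the center of $LU_a$, with $N_a=r_aL$ and $t_a=\varepsilon N_a$. Let $\mathcal F$ be the event that each $Q_a$ has at most $\varepsilon^2N_a^d$ sites irregular in $\bar\sigma$.

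**Lemma 4.5 (Cutting out cells).** *For large $L$,*
$$\mu(\mathcal F)\le\prod_aY(Q_a)\exp\big(K\varepsilon\log(1/\varepsilon)N_a^{d-1}\big).$$

*Proof.* **Step 1: recoloring.** Let $\sigma\in\mathcal F$ and consider one cell. There are at least $ct$ disjoint layers $\{x\in Q:s\le x\cdot\nu<s+\sqrt d\}$ with $3t/2\le s\le2t$. One of them has at most $C\varepsilon N^{d-1}$ sites irregular in $\bar\sigma$. Choose a similar layer below the slab, and let $P$ be the set of these irregular sites in the two layers. Recolor the rim, and $x^+$ for each $x\in P$, according to $\eta$. Doing this in every cell gives $\sigma'$.

At most $C\varepsilon N^{d-1}$ sites change in a cell. A layer has at most $CN^{d-1}$ sites, so there are at most $\exp(C\varepsilon\log(1/\varepsilon)N^{d-1})$ choices for the layers, the set $P$ and the old colors. Each changed site alters the weight by a factor of at most $e^K$. It therefore suffices to prove the stated bound for the set $\mathcal F'$ of resulting configurations.

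**Step 2: extracting patterns.** We claim that $D(\sigma')$ has heights in $[-3t,3t]$. Otherwise, without loss of generality, a path in $Q\setminus T$ of sites irregular in $\sigma'$ climbs from the slab above height $3t$. Recoloring creates no irregular sites in $Q\setminus T$, so the path is also irregular in $\sigma$.

The path meets the chosen layer at a site $x$. This site is not in $P$, since the sites of $P$ are regular in $\sigma'$. So $x$ is regular in $\bar\sigma$ but not in $\sigma$. It therefore lies in the hull of an outermost erased contour of type $i$. The sites just outside that hull are $i$-correct in $\sigma$, so the path cannot leave it. The hull has diameter at most $\ell=o(t)$, a contradiction.

Let $D_a$ be the set $D(\sigma')$ for the cell $Q_a$. Let $\xi_a$ equal $\sigma'$ on $D_a$ and $\eta$ elsewhere. Sites of $Q_a\setminus D_a$ adjacent to $D_a$ are regular in $\sigma'$, and hence in $\xi_a$. Since also $\sigma'=\eta$ on the rim, $\xi_a$ and $\sigma'$ agree within distance one of $D_a$. Thus $\xi_a$ is a pattern with $D(\xi_a)=D_a$.

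**Step 3: forming a core.** Obtain $\psi$ from $\sigma'$ by erasing the contours that have diameter at most $\ell$ and distance at least two from $\bigcup_aD_a$. Put $D=\mathsf B(\psi)\cup\bigcup_aD_a$. Every component of $D$ has diameter above $\ell$, so no erased contour surrounds any part of $D$. Hence $\sigma'\in\Omega(\psi,D)$, and Lemma 4.4 applies.

The set $D'$ and the unstable seas can be adjacent to $D_a$ only at rim sites. Let $b$ be the total number of rim sites. Then:

- each component of $D'$ meets a rim or has diameter above $\ell$;
- $\sum_{k\notin S}|\partial V_k|\le C|D'|+b$;
- $\sum_{x\in D'}e_x(\psi)\ge\kappa(|D'|-b)$.

The last holds because, for $x\in D'$ outside the rims, $x^+$ contains a bichromatic edge with both ends in $D'$. Lemmas 3.3 and 4.4 now give
$$\mu(\Omega(\psi,D))\le Ce^{-(\kappa-C)|D'|}\prod_ae^{-E(\xi_a)+K\operatorname{err}(Q_a)}.$$

**Step 4: summing.** The core is determined by the patterns, the set $D'$, and the colors on $D'$. Summing component by component, the total of $e^{-(\kappa-C)|D'|}$ over colored sets $D'$ is at most $\exp(b+L^de^{-\ell})$. The sum over patterns gives $\prod_aY(Q_a)$. Since $\operatorname{err}(Q_a)=(\varepsilon+o(1))N_a^{d-1}$, the bound on $\mu(\mathcal F')$ follows. ∎

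Write $\mathcal B(u,r)$ for the event that $u_\sigma$ is within distance $r$ of $u$.

**Lemma 4.6 (Local upper bound).** *For every profile $u$,*
$$\lim_{r\to0}\limsup_{L\to\infty}L^{1-d}\log\mu(\mathcal B(u,r))\le-F(u).$$

*Proof.* Fix $M$. If $u$ is not of the form $\theta_v$, Lemma 4.3 shows that $\mathcal B(u,r)\cap\mathcal G_M$ is empty for small $r$ and large $L$. Letting $M\to\infty$ settles this case.

Now let $u=\theta_v$ with $F(v)>0$. Let $J$ be the union of the interfaces, and $\tau(z)$ the integrand of $F$ at $z\in J$. We use the blow-up theorem for sets of finite perimeter and Lebesgue differentiation [AFP00]. For almost every $z\in J$, every small enough cube $U$ of side $s$, centered at $z$ and aligned with the normal there, has three properties:

- $v$ differs from the flat two-color partition on volume at most $\varepsilon^2s^d/2$ in $U$;
- $\mathcal H^{d-1}(J\cap U)\ge s^{d-1}/2$;
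- $\int_{J\cap U}\tau\,d\mathcal H^{d-1}\le(\tau(z)+\varepsilon)s^{d-1}$.

Apply Vitali's covering theorem for Hausdorff measure [Fal85, Theorem 1.10] to $\{z\in J:\tau(z)>0\}$. It gives finitely many disjoint such cubes $U_a$, with centers $z_a$, for which
$$\sum_ar_a^{d-1}\le2\operatorname{Per}(v),\qquad\sum_a(\tau(z_a)+\varepsilon)r_a^{d-1}\ge F(v)-\varepsilon .$$

The profile $\theta_v$ determines $v$. So by Lemma 4.3, $\bar\sigma$ is arbitrarily close to $v$ in $L^1$ on $\mathcal B(u,r)\cap\mathcal G_M$, for small $r$ and large $L$. It also has only $O(L^{d-1})$ bad sites. Hence $\mathcal B(u,r)\cap\mathcal G_M\subseteq\mathcal F$.

Since $\tau(z_a)>0$, definition (10) gives $\varphi(Q_a)\ge\tau(z_a)$. Lemma 4.5 then yields
$$\limsup_{L\to\infty}L^{1-d}\log\mu(\mathcal F)\le-F(v)+K\varepsilon\log(1/\varepsilon)\,(1+\operatorname{Per}(v)).$$
Let $\varepsilon\to0$ and $M\to\infty$. ∎

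### 4.5 The lower bound

A partition is *polyhedral* if its interfaces form a finite union of $(d-1)$-dimensional polytopes.

**Lemma 4.7 (Tiling).** *Let $v$ be a polyhedral partition and $\varepsilon>0$. There is $M$ such that, for large $L$,*
$$\mu\Big(\mathcal B(\theta_v,\varepsilon)\cap\Big\{\big\|\mathbf n-L^d\textstyle\int\theta_v\big\|_1\le ML^{d-1}\Big\}\Big)\ge e^{-(F(v)+\varepsilon)L^{d-1}}.$$

*Proof.* Subdivide the interfaces into convex faces that meet only along their boundaries and each separate two colors. Fix $\varepsilon'>0$. For a face between $i<j$, with normal $\nu'$ pointing into color $i$, choose a cell $Q$ admissible in (10) with $\varphi(Q)\le\tau_{ij}(\nu')+\varepsilon'$. These cells stay fixed as $L\to\infty$.

Take a square grid of spacing $N+C$ in the directions $f_b$. Project it along $\nu$ onto the face, scaled by $L$, and center a translate of $Q$ at a site nearest to each projected point. Discard the cells within a large fixed distance of the boundary of the face. The remaining cells $Q_a$, over all faces, are at mutual distance at least $10$.

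A face of area $s$ receives at most $s(L/N)^{d-1}$ cells. Since $|\nu-\nu'|<1/N$, near each cell the face stays within a distance of the mid-plane that depends only on $d$. We take $t_0$ much larger than this distance.

For each choice of patterns $(\xi_a)$, let $\psi$ equal $\xi_a$ on $Q_a$ and the discretization of $v$ elsewhere. Put $D=\mathsf B(\psi)\cup\bigcup_aD(\xi_a)$. All seas are stable. The set $D'$ lies within a bounded distance of the faces, either in the gaps between cells or near the boundaries of the faces. Thus
$$|D'|\le C\sum_aN_a^{d-2}+O(L^{d-2}).$$
By Lemmas 3.3 and 4.4,
$$\mu(\Omega(\psi,D))\ge e^{-O(L^{d-2})}\prod_ae^{-E(\xi_a)-K\operatorname{err}(Q_a)}.$$
This $K$ depends on neither $v$ nor the cells, and we define $K_0$ to be this constant.

Different choices of patterns give disjoint events. Indeed, every $\sigma\in\Omega(\psi,D)$ agrees with $\psi$ within distance one of $D$, and the sites just outside $D$ are correct in $\sigma$. Exploring irregular sites from the slab of $Q_a$ therefore recovers $D(\xi_a)$, and then $\xi_a$. So the union of these events has probability at least
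$$\exp\Big(-\sum_aN_a^{d-1}\varphi(Q_a)-O(L^{d-2})\Big)\ge\exp\big(-(F(v)+\varepsilon'\operatorname{Per}(v)+o(1))L^{d-1}\big).$$

In each of these cores $|D|=O(L^{d-1})$, and $V_j$ differs from the discretization of $\{v=j\}$ at $O(L^{d-1})$ sites. Apply Lemma 4.1 to each sea, with the two choices of parameters listed after it. Conditionally on $\Omega(\psi,D)$, the event in the statement then has probability at least $1/2$ for large $M$. Take $\varepsilon'$ small. ∎

### 4.6 Returning to fixed magnetization

**Lemma 4.8 (Exact counts).** *Fix $M$. Suppose that $\mu(\mathcal E)\ge e^{-ML^{d-1}}$, and that $\|\mathbf n-\mathbf n^L\|_1\le ML^{d-1}$ on $\mathcal E$. Let $\mathcal E'$ be the set of configurations with counts $\mathbf n^L$ within Hamming distance $ML^{d-1}$ of $\mathcal E$. Then $\mu(\mathcal E')\ge e^{-O(L^{d-3/2})}\mu(\mathcal E)$.*

*Proof.* Fix an independent set of at least $cL^d$ sites. Classify its sites by the colors of their neighbors, and let $W$ be a largest class, with ties broken by a fixed rule. Then $|W|\ge cL^d$. Condition on $W$ and all colors outside it. The colors in $W$ are independent, with a common law $P$ whose entries are bounded below independently of $L$.

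Let $\mathbf m$ be the vector of counts in $W$. By Hoeffding's inequality, we may discard at most half of the measure of $\mathcal E$ and assume that $\|\mathbf m-|W|P\|_1=O(L^{d-1/2})$ on $\mathcal E$.

Under the conditioning, exactly one vector $\mathbf m'$ gives total counts $\mathbf n^L$. Any $\mathbf m$ occurring on $\mathcal E$ is joined to $\mathbf m'$ by at most $ML^{d-1}$ unit transfers. A transfer from color $i$ to color $k$ multiplies the multinomial probability by
$$\frac{m_iP_k}{(m_k+1)P_i}=1+O(L^{-1/2}).$$
Hence $\mathbb P(\mathbf m')\ge e^{-O(L^{d-3/2})}\mathbb P(\mathbf m)$.

Given its counts, the coloring of $W$ is uniform. Performing each transfer at a uniformly chosen site of the required color preserves uniformity. Therefore $\mathbb P(\mathcal E'\mid\mathbf m')\ge\mathbb P(\mathcal E\mid\mathbf m)$. Multiply the two inequalities and sum over the at most $(L^d+1)^q$ values of $\mathbf m$. Then remove the conditioning. ∎

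### 4.7 Approximating optimal shapes

**Lemma 4.9 (Polyhedral approximation).** *Every partition $v$ is an $L^1$ limit of polyhedral partitions $v_n$ with the same volumes and $\limsup F(v_n)\le F(v)$.*

*Proof.* We use only the colors that have positive volume in $v$. The $\tau_{ij}$ are decreasing limits of continuous even functions, so it suffices to treat continuous integrands.

The density theorem of [BCG17] states that, on a bounded Lipschitz domain, every finite partition of finite perimeter is an $L^1$ limit of polyhedral partitions with the same set of values, with convergence of the surface energy for continuous integrands. Apply it to the periodic lift of $v$ on $(0,m+1)^d$. Restrict each approximant to $z+[0,1)^d$ and extend it periodically.

On average over $z\in(0,m)^d$, the $L^1$ error and the area of the new interfaces on the boundary of the cube tend to zero. The average energy inside the cube is at most $(1+1/m)^dF(v)+o(1)$. Choosing suitable $z$ and letting $m\to\infty$ proves the lemma, apart from the volumes.

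Suppose that an approximant has volume errors at most $\varepsilon$, and that each color has volume at least $w>\varepsilon$. By averaging, for each color there is a cube of volume $\varepsilon/w$ containing volume at least $\varepsilon$ of that color. The union of these cubes thus holds at least the excess of every color. Refill it with parallel slabs so that all volumes become exact. This changes volume at most $q\varepsilon/w$ and adds perimeter at most
$$C(\varepsilon/w)^{(d-1)/d}.\tag{11}$$
Both tend to zero along the sequence. ∎

*Proof of Theorem 1.* By Lemmas 4.6, 4.7 and 4.9, for every $u$,
$$\lim_{r\to0}\liminf_{L\to\infty}\frac{\log\mu(\mathcal B(u,r))}{L^{d-1}}=\lim_{r\to0}\limsup_{L\to\infty}\frac{\log\mu(\mathcal B(u,r))}{L^{d-1}}=-F(u).\tag{12}$$
In particular $F$ is lower semicontinuous.

If $\int u=\rho$, Lemma 4.8 shows that (12) also holds for $\mathcal B(u,r)\cap\{\mathbf n=\mathbf n^L\}$. If $\int u\ne\rho$, this intersection is empty for small $r$ and large $L$. By linear independence, $\int\theta_v=\rho$ exactly when $v$ has volumes $\lambda$.

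On a compact metric space, these local estimates imply the large deviation bounds for all Borel sets [DZ98, Theorem 4.1.11]. The minimum $F_*$ is attained by compactness, and is finite because parallel slabs are admissible. Taking the whole space gives $\mu(\mathbf n=\mathbf n^L)=e^{-(F_*+o(1))L^{d-1}}$. Dividing by this proves the bounds for $\pi$.

It remains to check the properties of $\tau$. If $F(v)<M$, then by (12) every neighborhood of $\theta_v$ contains profiles from $\mathcal G_M$ for large $L$. Lemma 4.3 therefore gives $F(v)\ge c\beta\operatorname{Per}(v)$. Applying this to a box of color $j$ in color $i$, whose thickness in direction $\nu$ tends to zero, gives $\tau_{ij}(\nu)\ge c\beta$.

Extend $\tau_{ij}$ homogeneously and put $\tau_{ji}=\tau_{ij}$. We use lower semicontinuity as in [AB90]. Replacing part of a flat face with normal $\nu_1+\nu_2$ by ever finer zigzags with normals $\nu_1,\nu_2$ gives $\tau_{ij}(\nu_1+\nu_2)\le\tau_{ij}(\nu_1)+\tau_{ij}(\nu_2)$. Inserting an ever thinner layer of color $k$ gives $\tau_{ij}\le\tau_{ik}+\tau_{kj}$. ∎

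*Proof of Corollary 1.1.* Fix $M>F_*$. Under $\pi$, the event $\mathcal G_M^c$ is exponentially unlikely. So is the complement of any neighborhood of the closed set $\{I=0\}$. If the corollary failed, there would be configurations $\sigma_L\in\mathcal G_M$ that violate its conclusion and whose profiles approach $\{I=0\}$. By Lemma 4.3, a subsequence of $\bar\sigma_L$ converges in $L^1$ to a minimizer, a contradiction. ∎

## 5 Proof of Theorem 2

**The threshold.** Take the field that Lemma 4.2 gives for the uniform density vector. An unstable color would have density at most $Ce^{-\beta\Delta A_{\min}}<1/q$. Hence $S=[q]$, and $0\le p-h_k\le\frac14$ for all $k$. Define
$$\delta_*=\max_j\,(1-\theta_j(j)).$$

Lemma 4.2 gives the upper bound on $\delta_*$. For the lower bound, choose $j,k$ with $A(j,k)=A_{\min}$. In a cube with boundary color $j$, an interior site has all neighbors of color $j$ with probability at least $1/2$, by (9). Given this, it has color $k$ with probability at least $ce^{-\beta\Delta A_{\min}}$.

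Let $\Theta$ have columns $\theta_j$, and put $\lambda=\Theta^{-1}\rho$. Since $\Theta$ is within $2\delta_*$ of the identity in the $\ell^1$ operator norm, $\|\lambda-\rho\|_1\le4\delta_*$. So whenever $\rho_{\min}>4\delta_*$, all $\lambda_j$ are positive, and this one field serves in Theorem 1. The hypothesis $\beta\ge C\log(2/\rho_{\min})$ ensures this inequality.

**The probability of the constraint.** Parallel slabs give $H_L=O(L^{d-1})$. The edge-isoperimetric inequality, applied to the rarest color, gives $H_L\ge c\rho_{\min}^{(d-1)/d}L^{d-1}$.

Start from a configuration attaining $H_L$. Apply the refilling behind (11) on the lattice, coloring the union of the cubes in lexicographic order. This gives $\psi$ with counts $\lambda L^d+O(1)$ and
$$H(\psi)\le H_L+C(\delta_*/\rho_{\min})^{(d-1)/d}L^{d-1}\le(1+1/\beta)H_L,$$
where the last step uses the hypothesis on $\beta$.

The core $(\psi,\mathsf B(\psi))$ has cost at most $(\beta+C)H(\psi)$. By Lemma 4.1, conditionally on $\Omega(\psi,\mathsf B(\psi))$, the counts are $\rho L^d+O(L^{d-1})$ with probability at least $1/2$. Lemmas 3.3 and 4.8 give
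$$\mu(\mathbf n=\mathbf n^L)\ge e^{-(\beta+C)H_L}.\tag{13}$$

**Part (a).** By (7) and (13),
$$\pi(H(\bar\sigma)>\alpha H_L)\le C\exp\big(-[(\beta-C)\alpha-\beta-C]H_L\big)\le Ce^{-(\alpha-1)\beta H_L/3},$$
provided $(\alpha-1)\beta$ exceeds a large constant. For large $M$, the probability $\pi(\mathcal G_M^c)$ is smaller still.

On $\mathcal G_M$, the region $R_k=\bar\sigma^{-1}(k)$ has color counts $\theta_k|R_k|+o(L^d)$. The constraint $\mathbf n=\mathbf n^L$ then forces $|R_k|=(\lambda_k+o(1))L^d$. So the fraction of other colors in $R_k$ is $1-\theta_k(k)+o(1)<\delta$. Thus $\bar\sigma$ witnesses $\mathsf{Sorted}(\alpha,\delta)$.

**Part (b).** By (13) and Lemma 4.3, it suffices to show that $\mathsf{Sorted}(\alpha,\delta)\cap\mathcal G_M$ is empty for each $M$ and large $L$. Suppose otherwise. The witnesses have bounded perimeter. So along a subsequence they converge in $L^1$ to a partition with parts $P_1,\dots,P_q$, while the profiles converge to some $\theta_v$. In the limit,
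$$\int_{P_i}\theta_v(i)\ge(1-\delta)|P_i|\qquad\text{for all }i.$$

Choose $k$ with $\theta_k(k)=1-\delta_*$. Then $\theta_v(k)\le1-\delta_*<1-\delta$ everywhere, so $|P_k|=0$. All of color $k$ thus lies in the other parts, where its fraction is at most $\delta$. This gives $\rho_k\le\delta<\delta_*$, contradicting $\rho_{\min}>4\delta_*$. ∎
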